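\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\bar\theta}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A reverse Rogozin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that among sums of independent log-concave random variables with prescribed density maxima, the sum of one-sided exponentials has the smallest density maximum, which was previously known for two summands. As a consequence, we find the best constant in the reverse min-entropy power inequality on the line for every number of summands, the best universal one being $2\pi$.
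\end{abstract}

\maketitle

\section{Introduction}

Adding independent random variables spreads out their distributions, and many classical inequalities give a lower bound for this effect. Upper bounds are generally impossible without a convexity assumption. They do hold under log-concavity, a well-known example being Bobkov and Madiman's reverse entropy power inequality \cite{BM}, but extremisers and optimal constants are often hard to identify.

We study this question for the maximum of the density. Rogozin \cite{Rog} showed in 1987 that if the density maxima of independent summands are prescribed, then the density maximum of their sum is \emph{largest} when the summands are uniform. Bobkov and Chistyakov \cite{BCh1} combined this with Ball's cube slicing theorem \cite{Ball} to obtain the sharp min-entropy power inequality (see \cite{MMX} for extensions and \cite{BRT} for stability). In the opposite direction, Fu and Li \cite{FL} have recently proved that for \emph{two} log-concave summands the density maximum of the sum is \emph{smallest} when both are exponential. They left open the case of three or more summands, as well as that of random vectors (see the remark after Theorem 1.2 in \cite{FL}).

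Here we settle the problem on the line for any number of summands. We then optimise over weighted sums of exponentials, a step that corresponds to the use of cube slicing in the forward direction. Our method is one-dimensional and the question for random vectors remains open.

\section{Results}

A real random variable $X$ is called log-concave if it has a density $f_X = e^{-V}$ with $V\colon \R \to (-\infty,+\infty]$ convex. We always take the upper semicontinuous version of $f_X$ and write
\[
M(X) = \max_{x \in \R} f_X(x),
\]
so that $M(aX) = M(X)/|a|$. The letters $E, E', E_1, E_2, \dots$ denote standard exponential random variables (with density $e^{-x}\1_{x \geq 0}$), independent of each other and of all other variables in play.

\subsection{Reversing Rogozin's inequality}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $n \geq 1$ and let $X_1, \dots, X_n$ be independent log-concave random variables. Set $a_j = 1/M(X_j)$. Then
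\begin{equation}\label{eq:main}
M(X_1 + \dots + X_n) \geq M(a_1E_1 + \dots + a_nE_n).
\end{equation}
\end{theorem}

Since $M(a_jE_j) = M(X_j)$, the bound is attained for every choice of $a_1, \dots, a_n$.

The proof of Fu and Li for $n=2$ passes to monotone densities by rearrangement. Monotonicity is lost after one convolution, which prevents iteration. We use instead a decomposition resembling one in Myroshnychenko, Tang, Tatarko and Tkocz's proof \cite{MTTT} of the stability of Webb's simplex slicing inequality \cite{W}. They split a two-sided exponential $uE - vE'$ off a sum, retain only a few features of the log-concave remainder, and solve the resulting optimisation problem over densities by moving mass. We treat each summand in turn, with the family
\begin{equation}\label{eq:G}
G_\theta = \theta E - \bt E', \qquad \theta \in [0,1], \quad \bt = 1-\theta.
\end{equation}
The density of $G_\theta$ equals $e^{-x/\theta}$ for $x > 0$ and $e^{x/\bt}$ for $x < 0$, so $M(G_\theta) = 1$.

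A contraction argument first replaces each $X_j$ by $a_jG_{\theta_j}$. The main step is then to show that, whatever the log-concave remainder is, one of the endpoints $\theta = 0$, $\theta = 1$ is the worst choice. This comes down to an optimisation problem for the remainder, now with its value, slope and two integrals constrained. We are left with a sum $\sum \pm a_jE_j$, and we align the signs using the skewness of positive combinations of exponentials.

\begin{remark}\label{rem:Levy}
The proof also gives, for every log-concave $W$ independent of the $X_j$,
\begin{equation}\label{eq:signs}
M\Big(W + \sum_{j=1}^n X_j\Big) \geq \min_{\varepsilon \in \{-1,1\}^n} M\Big(W + \sum_{j=1}^n \varepsilon_ja_jE_j\Big).
\end{equation}
With $W$ uniform on $[0,\lambda]$, this is a sharp lower bound on L\'evy's concentration function $\sup_x \Pp(x \leq \sum X_j \leq x+\lambda)$. Here the minimum over signs is needed: for large $\lambda$, the value $1 - e^{-\lambda/2}$ for $E - E'$ is less than $\Pp(E+E' \leq \lambda) = 1 - (1+\lambda)e^{-\lambda}$.
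\end{remark}

\subsection{Min-entropy power}
The min-entropy power of $X$ is $N_\infty(X) = M(X)^{-2}$. The inequality of Bobkov and Chistyakov mentioned above says that $N_\infty(\sum X_j) \geq \frac12\sum N_\infty(X_j)$ for independent random variables with bounded densities. For log-concave summands it can be reversed with constant $12$, because $\Var(X) \leq N_\infty(X) \leq 12\Var(X)$ (see \cite{BCh2, Fr}). We are not aware of a better constant valid for all $n$. For $n = 2$ and identically distributed summands, the optimal constant $e^2/2$ is due to Fu and Li \cite{FL}. Put
\[
c_1 = 1, \qquad c_n = \frac{1}{n}\left(\frac{(n-1)!\,e^{n-1}}{(n-1)^{n-1}}\right)^2, \quad n \geq 2.
\]

\begin{theorem}\label{thm:epi}
Let $X_1, \dots, X_n$ be independent log-concave random variables. Then
\begin{equation}\label{eq:epi}
N_\infty(X_1 + \dots + X_n) \leq c_n\sum_{j=1}^n N_\infty(X_j),
\end{equation}
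with equality for i.i.d. exponentials. The sequence $(c_n)$ strictly increases to $2\pi$.
\end{theorem}

In view of Theorem \ref{thm:main}, it remains to show that equal weights minimise $M(\sum a_jE_j)$ when $\sum a_j^2$ is fixed. For positive combinations of gamma variables, the corresponding statement for Shannon entropy is due to Bartczak, Nayar and Zwara \cite{BNZ}, whilst density maxima were estimated up to constants by Chasapis, Singh and Tkocz \cite{CST}. The Shannon analogue of the constant $2\pi$ is $2\pi/e$, and it follows from the entropy--variance comparison of Melbourne, Nayar and Roberto \cite{MNR}.

\begin{remark}
Let $\Delta_n$ be the convex hull of the standard basis of $\R^{n+1}$ and let $a$ be a unit vector with $\sum a_j = 0$. We have $\sum a_jE_j = R\scal{a}{D}$, where $D$ is uniform on $\Delta_n$, $R = \sum E_j$ is independent of $D$ and $\E R^{-1} = 1/n$. Thus $M(\sum a_jE_j) \leq \frac1n M(\scal{a}{D})$. Since $\vol_n(\Delta_n) = \sqrt{n+1}/n!$, Theorem \ref{thm:epi} gives
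\[
\max_{t \in \R} \vol_{n-1}\big(\Delta_n \cap (a^\perp + ta)\big) \geq \frac{\sqrt{n+1}}{(n-1)!}\cdot\frac{1}{\sqrt{2\pi}}.
\]
The factor $1/\sqrt{2\pi}$ cannot be improved. Indeed, for odd $n$ and $|a_j| = (n+1)^{-1/2}$ the largest section is central by symmetry, and by Webb's formula \cite{W} its factor is $\frac{1}{2\pi}\int_\R (1+\frac{t^2}{n+1})^{-(n+1)/2}\dd t \to 1/\sqrt{2\pi}$. For comparison, the smallest \emph{central} section, determined by Ambrus and G\'argy\'an \cite{AG}, has a factor tending to $1/e$.
\end{remark}

\section{Proof of the reverse Rogozin inequality: Theorem \ref{thm:main}}

\subsection{Auxiliary results}

We use three standard facts (see, e.g. \cite{BP}). Sums of independent log-concave random variables are log-concave. If $X$ is log-concave, its hazard rate $f_X(x)/\Pp(X > x)$ is nondecreasing. If in addition $X \geq 0$, then $\Var(X) \leq (\E X)^2$.

Our first lemma is an instance of the dispersive ordering of Lewis and Thompson \cite{LT}. Its version for monotone densities is in \cite{FL}, and a comparison with two-sided geometric laws appears in \cite{MT}.

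\begin{lemma}\label{lm:contraction}
Let $X$ and $W$ be independent log-concave random variables with $M(X) = 1$. There is $\theta \in [0,1]$ such that $M(W + X) \geq M(W + G_\theta)$.
\end{lemma}
\begin{proof}
After a translation, $f_X(0) = 1$. Let $\theta = \Pp(X > 0)$. On the interior of the support of $X$, define
\[
\Lambda(x) = \begin{cases} -\theta\log\big(\Pp(X > x)/\theta\big), & x \geq 0, \\ \bt\log\big(\Pp(X < x)/\bt\big), & x < 0. \end{cases}
\]
Then $\Lambda(X)$ has the law of $G_\theta$. The hazard rates of $X$ and $-X$ are nondecreasing, so $\Lambda' \geq 1$. Therefore $X$ has the law of $T(G_\theta)$, where $T = \Lambda^{-1}$ is nondecreasing and $1$-Lipschitz (if $\theta \in \{0,1\}$, we extend $T$ by $0$ to the whole line).

Let $f_W$ attain its maximum at $x_0$. Given $x$, put $x' = x_0 + T(x - x_0)$. For every $y$, the point
\[
x' - T(y) = x_0 + T(x-x_0) - T(y)
\]
lies between $x_0$ and $x - y$, hence $f_W(x' - T(y)) \geq f_W(x-y)$ by unimodality. Taking $y = G_\theta$ and the expectation gives $f_{W+X}(x') \geq f_{W+G_\theta}(x)$.
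\end{proof}

Next comes the optimisation problem behind the main step. The reduction to a two-piece log-affine density is a familiar crossing argument (cf. \cite{Fr}).

\begin{lemma}\label{lm:opt}
Let $\ell$ and $r$ be smooth positive log-concave probability densities on $[0,\infty)$ with the same mean $m$ and with $\ell(0) = r(0) = H > 1$. Suppose that $e^t\ell(t)$ is nonincreasing and that $r'(0) = (k-1)H$ for some $k \geq 0$. Put
\begin{equation}\label{eq:tau}
\tau = \frac{1-m}{H-1}, \qquad Q_0 = H\tau^2 + 2(m-\tau), \qquad Q(p) = \int_0^\infty (t-\tau)^2p(t)\dd t.
\end{equation}
Then
\begin{equation}\label{eq:opt}
Q(r) \leq Q_0 + kQ(\ell).
\end{equation}
\end{lemma}
\begin{proof}
All integrals are over $[0,\infty)$. If $p$ is a continuous log-concave probability density on $[0,\infty)$ with $p(0) = H$ and mean $m$, then integration by parts gives
\begin{equation}\label{eq:parts}
\int(-p'-p) = H-1, \quad \int (t-\tau)(-p'-p) = 0, \quad \int (t-\tau)^2(-p') = Q_0.
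\end{equation}

We first collect what we need from $\ell$. The function $-\ell'-\ell$ is nonnegative and, by \eqref{eq:parts}, has barycentre $\tau$. Moreover, $\int e^t(-\ell'-\ell) \leq H$. Thus $\tau \geq 0$ and Jensen's inequality applies, giving
\begin{equation}\label{eq:left1}
m \leq 1, \qquad (H-1)e^\tau \leq H.
\end{equation}
Being nonincreasing, $\ell$ is a mixture of uniform densities on intervals $[0,s]$. Hence $\int t^2\ell \geq \frac43m^2$, that is
\begin{equation}\label{eq:left2}
Q(\ell) \geq (\tau-m)^2 + \tfrac13m^2.
\end{equation}

Now we move the mass of $r$. By log-concavity, $r(t) \leq u(t) = He^{(k-1)t}$. Since $\int u > 1$, there is $T$ with $\int_0^T u = 1$. For $s \in [0,T)$, consider the density which equals $u(t)$ on $[0,s]$ and $u(s)e^{-(t-s)/w}$ on $(s,\infty)$, where $w > 0$ is chosen so that the total mass is $1$. As $\int u > 1$, we have $1/w > 1-k$, so this density is log-concave. Its mean is continuous in $s$. For $s = 0$ the mean is $1/H$, which is at least $m$, because the hazard rate of $r$ is at least $H$. As $s \to T$, it tends to the mean of $u\1_{[0,T]}$, which is less than $m$. We can therefore fix $s$ for which the mean is $m$. Call the resulting density $p$.

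We have $p \geq r$ on $[0,s]$, and $\log p - \log r$ is convex on $[s,\infty)$. Unless $p = r$, the set $\{p < r\}$ is thus an interval $(t_1,t_2)$, and $t_2 < \infty$ because the masses and the means agree. Consequently,
\[
Q(p) - Q(r) = \int (t-t_1)(t-t_2)(p - r) \geq 0.
\]
It suffices to prove \eqref{eq:opt} with $p$ in place of $r$. Let $V$ be the variance of $p$, so that $V \leq m^2$ and $Q(p) = (\tau-m)^2 + V$.

\emph{Case 1: $\tau \leq 2m$.} Using $(H-1)\tau = 1-m$, we get
\[
Q_0 - Q(p) = (1-m)(2m-\tau) + m^2 - V \geq 0,
\]
which is enough.

\emph{Case 2: $\tau > 2m$.} Consider
\[
\nu = -p' - p + kp = \left(\tfrac1w - 1 + k\right)p\,\1_{(s,\infty)}.
\]
This is the density of $s + wE$ multiplied by a constant $\nu_0 > 0$. Put $\xi = \tau - s - w$ and $N = \int (t-\tau)^2\nu$. By \eqref{eq:parts},
\begin{equation}\label{eq:nu}
\nu_0\xi = k(\tau-m), \qquad N = \nu_0(\xi^2 + w^2) = Q_0 - (1-k)Q(p).
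\end{equation}
In particular $\xi \geq 0$, and the desired inequality reads $N \geq k(Q(p) - Q(\ell))$. By \eqref{eq:left2}, $Q(p) - Q(\ell) \leq V - \frac13m^2 \leq \frac23V$, so it remains to show
\begin{equation}\label{eq:goal}
N \geq \tfrac23kV.
\end{equation}

\emph{Case 2.1: $w \geq m/3$.} By \eqref{eq:nu},
\[
N \geq 2\nu_0\xi w = 2k(\tau-m)w \geq \tfrac23km^2 \geq \tfrac23kV.
\]

\emph{Case 2.2: $w < m/3$.} Then $w < \frac13$, so $e^tp(t) \to 0$ at infinity. Let $\phi(x) = e^x - 1 - x$. From \eqref{eq:parts} and \eqref{eq:left1},
\[
\int \phi(t-\tau)(-p'-p) = He^{-\tau} - (H-1) \geq 0,
\]
that is
\begin{equation}\label{eq:phi}
\int \phi(t-\tau)\nu \geq k\int \phi(t-\tau)p.
\end{equation}
We estimate both sides. Since $\phi(-x) \leq x^2/2$ for $x \geq 0$, the left hand side equals
\[
\nu_0\left(\phi(-\xi) + e^{-\xi}\frac{\phi(-w)}{1-w}\right) \leq \nu_0\left(\tfrac12\xi^2 + \tfrac34w^2\right) \leq \tfrac34N.
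\]
On the right hand side, $\phi(x)/x^2 = \int_0^1(1-y)e^{xy}\dd y$ is increasing, and $e^{-\tau} \geq \frac{2-\tau}{2+\tau}$ gives $\phi(-\tau)/\tau^2 \geq \frac{1}{2+\tau}$. Hence
\[
\int \phi(t-\tau)p \geq \frac{(\tau-m)^2 + V}{2+\tau} \geq \frac{V}{2},
\]
where the last step uses $2(\tau-m)^2 \geq \tau m \geq \tau m^2 \geq \tau V$. Thus \eqref{eq:phi} yields $\frac34N \geq \frac12kV$, which is \eqref{eq:goal}.
\end{proof}

We can now replace a two-sided exponential by a one-sided one.

\begin{lemma}\label{lm:endpoints}
For every log-concave random variable $W$ and every $\theta \in [0,1]$,
\[
M(W + G_\theta) \geq \min\big\{M(W + E),\, M(W - E)\big\}.
\]
\end{lemma}
\begin{proof}
The three densities involved are uniformly continuous, so we may add to $W$ an independent Gaussian whose variance is then sent to $0$. We can thus assume that the density $F$ of $W$ is positive and real-analytic, with bounded derivatives. Then $(\log F)'$ is analytic, nonincreasing and nonconstant, hence strictly decreasing.

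Let $f(\theta,x)$ be the density of $W + G_\theta$ at $x$ and let $\Phi(\theta) = \max_x f(\theta,x)$. As $F$ is Lipschitz, $\Phi$ is continuous on $[0,1]$. We shall show that $\Phi$ is smooth on $(0,1)$ and that $\Phi'' < 0$ wherever $\Phi' = 0$. This rules out an interior minimum and proves the lemma.

For $0 < \theta < 1$, put $A_0 = B_0 = F(x)$ and, for $j \geq 1$,
\[
A_j = \int_0^\infty F(x-\theta t)\frac{t^{j-1}e^{-t}}{(j-1)!}\dd t, \qquad B_j = \int_0^\infty F(x+\bt t)\frac{t^{j-1}e^{-t}}{(j-1)!}\dd t.
\]
Differentiating under the integral sign and integrating by parts, we find
\begin{align*}
\partial_xA_j &= (A_{j-1}-A_j)/\theta, & \partial_\theta A_j &= -j\,\partial_xA_{j+1}, \\
\partial_xB_j &= (B_j-B_{j-1})/\bt, & \partial_\theta B_j &= -j\,\partial_xB_{j+1}.
\end{align*}
Since $f = \theta A_1 + \bt B_1$, it follows that $f_x = B_1 - A_1$, $f_\theta = A_2 - B_2$ and
\begin{equation}\label{eq:hess}
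\begin{split}
f_{xx} &= -(A_0-A_1)/\theta - (B_0-B_1)/\bt, \\
f_{x\theta} &= (A_1-A_2)/\theta + (B_1-B_2)/\bt, \\
f_{\theta\theta} &= -2(A_2-A_3)/\theta - 2(B_2-B_3)/\bt.
\end{split}
\end{equation}

Fix $\theta$ and let $x$ maximise $f(\theta,\cdot)$, so that $A_1 = B_1$. Set $\kappa = (\log F)'(x)$. Changing $(W,\theta)$ to $(-W,\bt)$ if needed, we can assume that $\kappa \geq 0$. Then $t \mapsto F(x-\theta t)$ is strictly decreasing, so $A_1 < A_0$ and $f_{xx} < 0$. By log-concavity and the implicit function theorem, $\Phi$ is smooth near $\theta$, with $\Phi' = f_\theta$ and $\Phi'' = f_{\theta\theta} - f_{x\theta}^2/f_{xx}$.

Suppose now that $\Phi'(\theta) = 0$, that is $A_2 = B_2$. Then
\[
\ell(t) = F(x-\theta t)e^{-t}/A_1, \qquad r(t) = F(x+\bt t)e^{-t}/A_1
\]
satisfy the assumptions of Lemma \ref{lm:opt} with $H = A_0/A_1$, $m = A_2/A_1$ and $k = \bt\kappa$. With the notation \eqref{eq:tau}, formulae \eqref{eq:hess} give
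\begin{align*}
\frac{\theta\bt}{A_1}\Phi''(\theta) &= \bt\int_0^\infty t^2\ell + \theta\int_0^\infty t^2r - 2m + \frac{(1-m)^2}{H-1} \\
&= \bt Q(\ell) + \theta Q(r) - Q_0.
\end{align*}
For $t > 0$ we have $-\ell'(t)/\ell(t) = 1 + \theta(\log F)'(x-\theta t) > 1 + \theta\kappa$, so the last identity in \eqref{eq:parts} yields $Q_0 > (1+\theta\kappa)Q(\ell)$. Together with Lemma \ref{lm:opt}, this gives
\[
\bt Q(\ell) + \theta Q(r) \leq \theta Q_0 + \bt(1+\theta\kappa)Q(\ell) < Q_0.
\]
Hence $\Phi''(\theta) < 0$.
\end{proof}

The remaining two lemmas concern positive combinations of exponentials. For $a_1, \dots, a_n > 0$, the density of $\sum a_jE_j$ at $x > 0$ equals
\begin{equation}\label{eq:dirichlet}
\frac{x^{n-1}}{(n-1)!\,a_1\cdots a_n}\,\E\exp\Big(-x\sum_{j=1}^n \frac{D_j}{a_j}\Big),
\end{equation}
where $D$ is uniform on the simplex $\{d \in [0,1]^n, \ \sum d_j = 1\}$. In particular, it is smooth in $(a,x)$, and it is $x^{n-1}$ times an entire function of $x$ which is positive on $\R$. The lower bound on $\eta''$ below expresses skewness. The upper bound will be used for Theorem \ref{thm:epi}.

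\begin{lemma}\label{lm:shape}
Let $n \geq 2$, $a_1, \dots, a_n > 0$ and $a = \max_j a_j$. Let $f$ be the density of $\sum a_jE_j$ and $\eta = f'/f$. Then on $(0,\infty)$,
\[
1 + a\eta > 0, \qquad \eta' < 0, \qquad 0 < \eta'' \leq \frac{2a\,\eta'^2}{1+a\eta}.
\]
\end{lemma}
\begin{proof}
We use induction on $n$. By scaling and relabelling, $a = a_n = 1$. Let $g$ be the density of $\sum_{j<n}a_jE_j$ and let $q = 1 + g'/g$. If $n = 2$, then $q$ is a nonpositive constant. If $n \geq 3$, we apply the inductive hypothesis to $g$, whose weights are at most $1$. In both cases,
\begin{equation}\label{eq:ind}
q' \leq 0, \qquad q'' \geq 0, \qquad q'' \leq 2q'^2/q \ \text{ wherever } q > 0.
\end{equation}
Since $f + f' = g$, the function $w = 1 + \eta = g/f$ is positive and $w' = w(q-w)$. Differentiating, and using $q' - w' = (w'/w)'$ in the second equation, we get
\begin{align*}
w'' &= (q-2w)w' + wq', \\
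w''' &= (q - 2w + 2w'/w)w'' - 2w'^3/w^2 + wq''.
\end{align*}
By \eqref{eq:dirichlet}, $w - (n-1)/x$ is analytic at $0$, so $w' < 0$ and $w'' > 0$ near $0$. The first equation is linear in $w'$ with a nonpositive forcing term, so $w' < 0$ everywhere. The second one is then linear in $w''$ with a positive forcing term, so $w'' > 0$ everywhere.

The upper bound on $\eta''$ says that $\rho = 1/w = f/g$ is convex. We have $\rho' = 1 - \rho q$, which is positive since $w' < 0$, and
\[
\rho'' = -\rho'q - \rho q'.
\]
Thus $\rho'' \geq 0$ wherever $q \leq 0$, which settles $n = 2$. For $n \geq 3$, the set $\{q > 0\}$ is an interval with left endpoint $0$. On this interval, \eqref{eq:ind} gives
\[
\rho''' = -\rho''q - 2\rho'q' - \rho q'' \geq (-q + 2q'/q)\rho'',
\]
so $\rho''e^xg/q^2$ is nondecreasing there. It tends to $0$ as $x \to 0$, because $\rho$ is analytic at $0$, $g \to 0$ and $q \to \infty$. Hence $\rho'' \geq 0$ on this interval too.
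\end{proof}

To align the signs, we compare overlaps of superlevel sets, as Fu and Li do in their rearrangement lemma. The new point is that the centres of these sets move monotonically.

\begin{lemma}\label{lm:flip}
Let $A = \sum_{j \leq l}a_jE_j$ and $B = \sum_{l < j \leq n}a_jE_j$, where $1 \leq l < n$ and all $a_j > 0$. Then $M(A - B) \geq M(A + B)$.
\end{lemma}
\begin{proof}
For each $s > 0$, the density $f_A$ has exactly one superlevel interval $I_s$ of length $s$. Denote its centre by $c(s)$, and let $c(0)$ be the point where $f_A$ is maximal. We claim that $c$ is nondecreasing and $\frac12$-Lipschitz. If $l = 1$, then $c(s) = s/2$. Otherwise, let $\eta = f_A'/f_A$ and let $\eta_- > 0 > \eta_+$ be its values at the left and right endpoints of $I_s$. Differentiating the identity $\int_{I_s}\eta = 0$ gives
\[
c'(s) = \frac12\cdot\frac{\eta_- + \eta_+}{\eta_- - \eta_+}.
\]
By Lemma \ref{lm:shape}, $\eta$ is convex, so $\eta_- + \eta_+ \geq \frac2s\int_{I_s}\eta = 0$. Thus $0 \leq c' \leq \frac12$, as claimed. Note also that $c(s) \geq s/2$.

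Define $J_t$ and $\tilde c(t)$ in the same way for $B$. By the layer cake formula, there are positive measures $\mu, \tilde\mu$ on $(0,\infty)$ such that $f_A = \int \1_{I_s}\dd\mu(s)$ and $f_B = \int \1_{J_t}\dd\tilde\mu(t)$ a.e. Let $\omega_{s,t}(d)$ be the length of the intersection of two intervals of lengths $s$ and $t$ whose centres differ by $d$. It is nonincreasing in $|d|$ and takes its largest value when $|d| \leq |s-t|/2$. We have
\[
f_{A \pm B}(x) = \iint \omega_{s,t}\big(c(s) \pm \tilde c(t) - x\big)\dd\mu(s)\dd\tilde\mu(t).
\]
This formula shows that $f_{A+B}$ is nondecreasing to the left of $c(0) + \tilde c(0)$. It therefore attains its maximum at a point $x = c(u) + \tilde c(u)$ for some $u \geq 0$. Put $y = c(u) - \tilde c(u)$.

Fix $s, t$ and let $\alpha = c(s) - c(u)$, $\beta = \tilde c(t) - \tilde c(u)$. The integrands for $f_{A+B}(x)$ and $f_{A-B}(y)$ are $\omega_{s,t}(\alpha+\beta)$ and $\omega_{s,t}(\alpha-\beta)$, respectively. If $s$ and $t$ lie on the same side of $u$, then $\alpha\beta \geq 0$, so $|\alpha-\beta| \leq |\alpha+\beta|$. Otherwise,
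\[
|\alpha-\beta| \leq \tfrac12|s-u| + \tfrac12|t-u| = \tfrac12|s-t|.
\]
In both cases $\omega_{s,t}(\alpha-\beta) \geq \omega_{s,t}(\alpha+\beta)$, hence $f_{A-B}(y) \geq f_{A+B}(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $n = 1$ we have equality, so let $n \geq 2$. The variable $W = X_2 + \dots + X_n$ is log-concave and $M(X_1/a_1) = 1$. Lemmas \ref{lm:contraction} and \ref{lm:endpoints}, applied to $W/a_1$ and $X_1/a_1$, provide $\theta \in [0,1]$ and a sign $\varepsilon_1$ such that
\[
M(W + X_1) \geq M(W + a_1G_\theta) \geq M(W + \varepsilon_1a_1E_1).
\]
The new sum again has independent log-concave summands, so we can treat $X_2, \dots, X_n$ in the same way, one at a time. We arrive at
\[
M\Big(\sum_{j=1}^n X_j\Big) \geq M\Big(\sum_{j=1}^n \varepsilon_ja_jE_j\Big)
\]
for some signs $\varepsilon_j$. (Carrying an additional summand through these steps proves \eqref{eq:signs}.) If all the signs are equal, this is \eqref{eq:main}. Otherwise, \eqref{eq:main} follows from Lemma \ref{lm:flip} with $A = \sum_{\varepsilon_j = 1}a_jE_j$ and $B = \sum_{\varepsilon_j = -1}a_jE_j$. \qed

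\section{Proof of the reverse min-entropy power inequality: Theorem \ref{thm:epi}}

\subsection{Auxiliary results}

We first identify the constants.

\begin{lemma}\label{lm:cn}
We have $M\big(n^{-1/2}(E_1 + \dots + E_n)\big) = c_n^{-1/2}$, and $c_n$ strictly increases to $2\pi$.
\end{lemma}
\begin{proof}
The density $x^{n-1}e^{-x}/(n-1)!$ is maximal at $x = n-1$, which gives the first claim. The limit follows from Stirling's formula. Clearly $c_1 < c_2 = e^2/2$. For $n \geq 2$,
\[
\frac12\log\frac{c_n}{c_{n+1}} = \frac12\log\Big(1+\frac1n\Big) - 1 + (n-1)\log\frac{n}{n-1} < \frac{1}{2n} - \sum_{j=1}^\infty\frac{1}{j(j+1)n^j} < 0. \qedhere
\]
\end{proof}

The next lemma will exclude critical points with unequal weights.

\begin{lemma}\label{lm:third}
Let $n \geq 2$, $a_1 \geq \dots \geq a_n > 0$ and $S = \sum a_jE_j$. Let $f_S$ attain its maximum at $x_0$ and let $g$ be the density of $S + a_1E + a_nE'$. Then $g'''(x_0) \neq 0$.
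\end{lemma}
\begin{proof}
By scaling, $a_1 = 1$. Put $b = a_n$ and suppose that $g'''(x_0) = 0$. We have $f_S = g + (1+b)g' + bg''$ and $f_S'(x_0) = 0$, so
\begin{equation}\label{eq:crit}
g'(x_0) + (1+b)g''(x_0) = 0.
\end{equation}
Let $\eta = g'/g$, with all values below taken at $x_0$. As $f_S$ is absolutely continuous on $\R$ and increases on $(0,x_0)$, we have $g'(x_0) = \E f_S'(x_0 - E - bE') > 0$, so $\eta > 0$. Since $g''/g = \eta' + \eta^2$, equation \eqref{eq:crit} reads
\[
-\eta' = \eta^2 + \frac{\eta}{1+b}.
\]
In particular, $0 < -\eta' \leq \eta(1+\eta)$. Lemma \ref{lm:shape} applied to $g$ now gives $\eta'' \leq 2\eta'^2/(1+\eta) \leq -2\eta\eta'$. Consequently,
\[
\frac{g'''}{g} = \eta'' + 3\eta\eta' + \eta^3 \leq \eta(\eta' + \eta^2) = -\frac{\eta^2}{1+b} < 0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:epi}}

By Theorem \ref{thm:main}, Lemma \ref{lm:cn} and homogeneity, it suffices to show that
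\begin{equation}\label{eq:exp}
M\Big(\sum_{j=1}^n a_jE_j\Big) \geq c_n^{-1/2} \qquad \text{whenever } a_j \geq 0, \ \sum_{j=1}^n a_j^2 = 1.
\end{equation}
We argue by induction on $n$, the case $n = 1$ being clear. The functional $M$ is lower semicontinuous under convergence in distribution, so the left hand side of \eqref{eq:exp} attains its minimum at some $a$, say with $a_1 \geq \dots \geq a_n$. Equal weights show that the minimum is at most $c_n^{-1/2}$.

\emph{Case 1: $a_n = 0$.} By the inductive hypothesis, the minimum is at least $c_{n-1}^{-1/2} > c_n^{-1/2}$, so this case does not occur.

\emph{Case 2: $a_n > 0$.} We differentiate in the weights, in the manner of Sz\'ekely and Bakirov \cite{SB}. Let $S = \sum a_jE_j$ and let $f_S$ attain its maximum at $x_0$. By Lemma \ref{lm:shape}, $f_S''(x_0) < 0$, so in view of \eqref{eq:dirichlet}, $M(S)$ is a smooth function of the weights near $a$.

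Let $h_j$ be the density of $S + a_jE$. Comparing Laplace transforms gives $\partial_{a_j}f_S = -h_j'$ and $f_S = h_j + a_jh_j'$. Since $f_S'(x_0) = 0$, we obtain
\[
\partial_{a_j}M(S) = -h_j'(x_0) = a_jh_j''(x_0).
\]
By the Lagrange multiplier rule, $h_j''(x_0)$ does not depend on $j$. With $g$ as in Lemma \ref{lm:third}, we have $h_1 = g + a_ng'$ and $h_n = g + a_1g'$, so
\[
0 = h_n''(x_0) - h_1''(x_0) = (a_1 - a_n)g'''(x_0).
\]
Lemma \ref{lm:third} forces $a_1 = a_n$. The minimum is therefore attained at equal weights, which proves \eqref{eq:exp}. \qed

\end{document}
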